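\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Dean-Kawasaki Dynamics:\\ Rigidity for Arbitrary Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every martingale solution of the Dean-Kawasaki equation is the empirical measure of a particle system, for any drift that is integrable along the solution and any diffusion operator whose carr\'e du champ has no zeros. We also identify the only possible correction term of order two, and the exact range of initial measures of infinite mass for the free equation.
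\end{abstract}

\begin{center}
1. I{\footnotesize NTRODUCTION}
\end{center}

This note shows that the alternative between ill-posedness and triviality for Dean-Kawasaki equations does not depend on the regularity, the size or the structure of the drift. The model case is
\begin{equation}\label{DK}
\partial_t\mu=\frac{\alpha}{2}\Delta\mu-\nabla\cdot(\mu\, b)+\nabla\cdot\left(\sqrt{\mu}\,\dot W\right)
\end{equation}
on $\RR^d$, where $\dot W$ is a vector of space-time white noises and $b=b_t(x,\mu)$ is an interaction force. Such equations were introduced by Dean \cite{Dean} and Kawasaki \cite{Kaw} to describe the density of a system of Langevin particles. If the noise is spatially correlated, there is a theory of function valued solutions, also for singular forces (e.g.\ \cite{FG,WWZ}).

White noise behaves differently. For $b=0$, Konarovskyi, Lehmann and von Renesse \cite{KLR1} proved that probability valued solutions exist only if $\alpha=n\in\NN$ and $\mu_0$ consists of $n$ atoms of mass $1/n$, and that they are then empirical measures of independent particles. They treat symmetric diffusion operators with a gradient bound, by Laplace duality with a Hamilton-Jacobi equation. The result was extended to gradient forces with a smooth bounded potential in \cite{KLR2}, to tempered initial measures and $b=0$ by Konarovskyi and M\"uller \cite{KM}, and to non-reversible and kinetic models with regular potential forces by M\"uller, von Renesse and Zimmer \cite{MRZ}. In \cite{KLR2,MRZ} the interaction is removed by a Girsanov transform. This requires a force that acts in the directions of the noise and is square integrable, and so it does not reach general singular interactions. By another method, Dello Schiavo and Konarovskyi \cite{DSK} excluded solutions for $\alpha=0$ and bounded drift on $\RR^d$ and on the torus. They left the case of general Riemannian manifolds open.

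\smallskip
Our main result, Theorem \ref{main}, removes the assumptions on the drift. For \eqref{DK} it says that a nonzero solution of finite mass with $\int_0^T\!\int|b|\,d\mu_t\,dt<\infty$ almost surely can exist only for $\alpha>0$, and that these solutions are exactly the processes
\begin{equation}\label{SDE}
\mu_t=\frac1\alpha\sum_{i=1}^n\delta_{X^i_t},\qquad dX^i_t=b_t(X^i_t,\mu)\,dt+\sqrt\alpha\,dW^i_t .
\end{equation}
The particles may collide, and \eqref{SDE} need not be well posed. The theorem holds for diffusion operators on a Polish space, with coefficients that may depend on the whole past. It needs no semigroup, symmetry or gradient bound. The one hypothesis, that the noise does not vanish altogether at some point, is necessary. The case $\alpha=0$ settles the question from \cite{DSK}.

Nontrivial solutions are known when a singular correction $\Xi(\mu)$ is added to the equation \cite{RS,KR1,KR2,DS1,DS2}, and \cite{KLR1} showed that some correction is needed. Theorem \ref{corr} determines it. If $\Xi$ is a distribution of order at most two, then $\mu_t$ is discrete at almost all times and
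\begin{equation}\label{Xi}
\Xi(\mu_t)=\frac12\sum_{x\in\supp\mu_t}\big(1-\alpha\mu_t(\{x\})\big)\Delta\delta_x+\text{terms of order at most one}.
\end{equation}
For $\alpha=0$ this is the drift found by Konarovskyi and von Renesse \cite{KR1,KR2}. Finally, Theorem \ref{free} replaces the temperedness assumed in \cite{KM} by a condition that is necessary and sufficient.

The proof of Theorem \ref{main} has two parts. We first apply It\^o's formula to a quadratic functional of $\mu_t$ that concentrates on the diagonal, on a scale at which terms of first order disappear. Functionals of this kind were used by Ethier and Kurtz \cite{EK94} to detect atoms. We then label the atoms, reshuffling the labels at each collision. This step is in the spirit of Kurtz's Markov mapping theorem \cite{Kurtz}, and making a path law Markovian at more and more times is an idea of Boubel and Juillet \cite{BJ}. The arguments below do not rely on results from these three papers.

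\bigskip
\begin{center}
2. S{\footnotesize TATEMENT AND PROOF OF THE MAIN RESULT}
\end{center}

We fix $\alpha\in\RR$, $T<\infty$ and a filtered probability space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions. We write $\langle\mu,f\rangle=\int f\,d\mu$, and ``for a.e.\ $(t,\omega)$'' refers to $dt\otimes\PP$. We shall often use that a uniform limit in probability of continuous local martingales starting at $0$ is a continuous local martingale.

Let $E$ be a Polish space. Let $\cA\subset C_b(E)$ separate points and contain $\psi(\Phi)$ whenever $\Phi=(f_1,\dots,f_k)\in\cA^k$ and $\psi\in C^\infty(\RR^k)$. By the Lindel\"of property some sequence $(\phi_j)$ in $\cA$ separates points, and we fix one. For $f\in\cA$ let $L_tf(x)$ and $H_tf(x)$ be real functions of $(t,\omega,x)$, measurable for the product of the progressive and the Borel $\sigma$-field. Put
\[
\Gamma_t(f,g)=\tfrac12\big(L_t(fg)-fL_tg-gL_tf\big),\qquad \Gamma_tf=\Gamma_t(f,f).
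\]
We assume that $L_t$ is a diffusion operator and $H_t$ a vector field. This means that, pointwise, $\Gamma_tf\ge0$ and
\begin{equation}\label{chain}
L_t\psi(\Phi)=\sum_i\partial_i\psi(\Phi)L_tf_i+\sum_{i,j}\partial_{ij}\psi(\Phi)\Gamma_t(f_i,f_j),\qquad
H_t\psi(\Phi)=\sum_i\partial_i\psi(\Phi)H_tf_i .
\end{equation}
The total drift and the set on which the noise vanishes are
\[
G_t=\frac\alpha2L_t+H_t,\qquad Z_t=\{x\in E:\ \Gamma_t\phi_j(x)=0\text{ for all }j\}.
\]
Following \cite{KLR1}, we read the equation as a martingale problem.

\begin{definition}
Let $\nu\neq0$ be a finite measure on $E$. A weakly continuous adapted process $\mu$ of finite measures with $\mu_0=\nu$ solves $(\mathrm{MP})^\alpha_\nu$ if, for every $f\in\cA$, we have $\int_0^T\langle\mu_s,|G_sf|+\Gamma_sf\rangle\,ds<\infty$ a.s.\ and
\[
M_t(f)=\langle\mu_t,f\rangle-\langle\nu,f\rangle-\int_0^t\langle\mu_s,G_sf\rangle\,ds
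\]
is a local martingale with $\langle M(f)\rangle_t=\int_0^t\langle\mu_s,\Gamma_sf\rangle\,ds$.

For $\alpha>0$, continuous adapted $E$-valued processes $X^1,\dots,X^n$ solve the \emph{particle system} if, for all $f,g\in\cA$, the integrals below converge absolutely and
\[
N^i_t(f)=f(X^i_t)-f(X^i_0)-\int_0^tG_sf(X^i_s)\,ds
\]
are local martingales with $\langle N^i(f),N^j(g)\rangle_t=\alpha\delta_{ij}\int_0^t\Gamma_s(f,g)(X^i_s)\,ds$.
\end{definition}

\begin{thm}\label{main}
Let $\mu$ be a solution to $(\mathrm{MP})^\alpha_\nu$.
\begin{enumerate}
\item[(i)] For a.e.\ $(t,\omega)$ we have $\alpha\mu_t(\{x\})=1$ for $\mu_t$-a.e.\ $x\notin Z_t$.
\item[(ii)] Suppose that $Z_t$ is empty, or only that $\mu_t(Z_t)=0$, for a.e.\ $(t,\omega)$. Then $\alpha>0$ and $\nu=\frac1\alpha\sum_{i=1}^n\delta_{x_i}$ for some $n\in\NN$ and $x_1,\dots,x_n\in E$. On an extension of the probability space there is a solution of the particle system with $X^i_0=x_i$ such that a.s.
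\begin{equation}\label{emp}
\mu_t=\frac1\alpha\sum_{i=1}^n\delta_{X^i_t}\qquad\text{for all }t\in[0,T].
\end{equation}
\end{enumerate}
Conversely, \eqref{emp} solves $(\mathrm{MP})^\alpha_\nu$ for every solution of the particle system starting at $(x_1,\dots,x_n)$.
\end{thm}

Equation \eqref{DK} is the case $\cA=\RR+C_c^\infty(\RR^d)$, $L=\Delta$, $Hf=b\cdot\nabla f$. Here $Z_t$ is empty for a suitable sequence $(\phi_j)$, and by L\'evy's theorem the particle system is \eqref{SDE}. The set $Z_t$ is also empty for the Laplacian of any Riemannian manifold, and for kinetic models with additive noise in the velocities only. If $L$ and $H$ are functionals of the past of $\mu$, the theorem reduces existence and uniqueness in law to the same questions for the unlabelled particle system. For singular forces these have to be decided case by case.

The hypothesis in (ii) cannot be dropped. If $\Gamma f(x_0)=0$ for all $f\in\cA$, then $Hf=-\frac\alpha2\ind_{\{x_0\}}Lf$ is a vector field, and $c\delta_{x_0}$ is a stationary solution for every $c>0$. In \cite{KLR1,MRZ} a diffusivity condition on the semigroup plays this role. We do not recover those results for diffusions that spend positive time in the zero set of $\Gamma$.

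We dispose of the converse first. For \eqref{emp} we have $M(f)=\frac1\alpha\sum_iN^i(f)$, and the quadratic variation of this process is $\frac1\alpha\sum_i\int_0^t\Gamma_sf(X^i_s)\,ds=\int_0^t\langle\mu_s,\Gamma_sf\rangle\,ds$.

\smallskip
The direct part rests on an identity for measure valued semimartingales on an open set $U\subset\RR^d$. A \emph{drift of order two} is a progressively measurable family $(D_t)$ of distributions on $U$ such that, for each compact $K\subset U$,
\[
|D_tf|\le c_K(t)\|f\|_{C^2}\quad\text{if }\supp f\subset K,\qquad\text{where }\int_0^Tc_K(t)\,dt<\infty\ \text{ a.s.}
\]
For a.e.\ $(t,\omega)$, the theorems of Hahn-Banach and Riesz give a representation
\begin{equation}\label{rep}
D_tf=\tfrac12\langle\Lambda_t,\nabla^2f\rangle+\langle B_t,\nabla f\rangle+\langle C_t,f\rangle
\end{equation}
by Radon measures with values in symmetric matrices, vectors and scalars. It is not unique, and we do not need to choose it measurably.

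\begin{thm}\label{diag}
Let $\eta$ be a vaguely continuous adapted process of nonnegative Radon measures on $U$, and let $D$ be a drift of order two. Let $(Q_t)$ be a progressively measurable family of symmetric matrix valued measures with $\int_0^T|Q_t|(K)\,dt<\infty$ a.s.\ for compact $K\subset U$. Suppose that for all $f\in C_c^\infty(U)$
\[
\langle\eta_t,f\rangle-\langle\eta_0,f\rangle-\int_0^tD_sf\,ds
\]
is a local martingale with quadratic variation $\int_0^t\langle Q_s,\nabla f\otimes\nabla f\rangle\,ds$. Then, for a.e.\ $(t,\omega)$ and every representation \eqref{rep},
\begin{equation}\label{identity}
Q_t(dx)=\eta_t(\{x\})\,\Lambda_t(dx).
\end{equation}
\end{thm}

\begin{proof}
Fix $\chi\in C_c^\infty(U)$ with support $K$. For a smooth function $h$ with $h(x,y)=h(y,x)$ put $g(x,y)=\chi(x)\chi(y)h(x,y)$, $g_s(x)=\int g(x,y)\,\eta_s(dy)$ and
\[
I_t(g)=\langle\eta_t\otimes\eta_t,g\rangle-\langle\eta_0\otimes\eta_0,g\rangle-\int_0^t\Big(2D_sg_s+\sum_{i,j}\int\partial_{x_i}\partial_{y_j}g(x,x)\,Q^{ij}_s(dx)\Big)ds .
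\]
If $h$ is a polynomial, then $g$ is a linear combination of functions $f\otimes f$, and $I(g)$ is a continuous local martingale by It\^o's formula for $\langle\eta_t,f\rangle^2$. Since $\sup_t\eta_t(K)<\infty$, we have $\sup_t|I_t(g)|\le C\|g\|_{C^2}$ with an a.s.\ finite constant $C$ not depending on $h$. By polynomial approximation in $C^2$, the process $I(g)$ is a continuous local martingale for every $h$.

Let $A$ be a symmetric matrix, and let $\kappa\in C_c^\infty(\RR^d)$ be even with $\kappa(z)=\frac12z\cdot Az$ near $0$. We choose
\[
g^\varepsilon(x,y)=\varepsilon^2\chi(x)\chi(y)\,\kappa\Big(\frac{x-y}{\varepsilon}\Big).
\]
As $\varepsilon\to0$, these functions stay bounded in $C^2$ and tend to $0$ in $C^1$. Moreover,
\[
\nabla_x^2g^\varepsilon(x,y)\to\chi(x)^2A\,\ind_{\{x=y\}}\ \text{ pointwise},\qquad\partial_{x_i}\partial_{y_j}g^\varepsilon(x,x)=-\chi(x)^2A_{ij}.
\]
By \eqref{rep} and dominated convergence,
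\[
2D_sg^\varepsilon_s\to\int\chi(x)^2\eta_s(\{x\})\,A:\Lambda_s(dx).
\]
The left hand side is measurable, does not depend on the representation, and is bounded by a multiple of $c_K(s)\eta_s(K)$. Hence $I_t(g^\varepsilon)$ converges a.s., uniformly in $t$, to
\[
\int_0^t\int\chi(x)^2A:\big(Q_s(dx)-\eta_s(\{x\})\Lambda_s(dx)\big)\,ds .
\]
This is a continuous local martingale of finite variation, so it vanishes. Letting $A$ run through a basis and $\chi$ through a countable dense family gives \eqref{identity}.
\end{proof}

Theorem \ref{diag} will show that $\alpha\mu_t$ is a configuration of $n$ points. An arbitrary continuous labelling of these points need not solve the particle system. For instance, ordering the points on the real line produces local times. We therefore pause to construct a suitable random labelling of a deterministic path.

Let $(m_t)_{t\in[0,T]}$ be a weakly continuous path of sums of $n$ Dirac masses on $E$. Let $S_t=\{z\in E^n:\sum_i\delta_{z_i}=m_t\}$, and let $\rho_t$ be the uniform distribution on this finite set.

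\begin{lem}\label{label}
For $z^0\in S_0$ there is a probability measure $\Pi$ on $C([0,T];E^n)$ with the following properties.
\begin{enumerate}
\item[(a)] Under $\Pi$ the canonical process $X$ starts at $z^0$, satisfies $X_t\in S_t$ for all $t$, and is Markov with transition kernels $K_{s,t}$ from $S_s$ to $S_t$.
\item[(b)] Let $O_a$ be finitely many disjoint open subsets of $E^n$, each containing at most one point of $S_s$, which cover $S_u$ for all $u\in[s,t]$. Then $\rho_t(O_a)=\rho_s(O_a)$, and $K_{s,t}(z,\cdot)=\rho_t(\,\cdot\,|\,O_a)$ for $z\in S_s\cap O_a$.
\item[(c)] The law of $(X_u)_{u\le t}$ is a Borel function of $(m_u)_{u\le t}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t_l\to t$ and $z^l\in S_{t_l}$, then by tightness a subsequence of $(z^l)$ converges to a point of $S_t$. Thus $\rho$ is weakly continuous, and for each compact interval $I$ the set
\[
\Sigma_I=\{(t,z):t\in I,\ z\in S_t\}
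\]
is compact. If $V$ is open and closed in $\Sigma_I$, with time sections $V_t$, then $t\mapsto\rho_t(V_t)$ is continuous with values in $\frac1{n!}\mathbb Z$, hence constant. So $\Sigma_I$ has at most $n!$ connected components, they are open and closed, and each of them meets every time slice. For $I=[u,v]$ and $z\in S_u$ define
\[
R_I(z,\cdot)=\rho_v(\,\cdot\,|\,V_v),\qquad V\text{ the component of }(u,z)\text{ in }\Sigma_I.
\]
Two points lie in the same component if and only if, for every $\varepsilon>0$, they are joined by an $\varepsilon$-chain in $\Sigma_I$ whose intermediate points have rational times. Hence $R_I$ is a Borel function of $(m_t)_{t\in I}$.

Call $I$ \emph{simple} if there is $r\in I$ such that each component of $\Sigma_I$ has exactly one point at time $r$. Given $r$, choose disjoint open balls around the points of $S_r$. They cover $S_t$ for $t$ near $r$. So every sufficiently short interval containing $r$ is simple, and the spatial projection of each of its components lies in one of the balls.

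We claim that if a simple interval $I$ is divided into consecutive intervals $I_l=[u_{l-1},u_l]$, $1\le l\le q$, then
\begin{equation}\label{product}
R_{I_1}R_{I_2}\cdots R_{I_q}=R_I .
\end{equation}
Indeed, let $V$ be a component of $\Sigma_I$. Then $V\cap\Sigma_{I_l}$ is a union of components of $\Sigma_{I_l}$. Therefore $R_{I_l}$ maps probability measures on $V_{u_{l-1}}$ to probability measures on $V_{u_l}$, and it maps $\rho_{u_{l-1}}(\,\cdot\,|V_{u_{l-1}})$ to $\rho_{u_l}(\,\cdot\,|V_{u_l})$. If $r\in I_l$, then $V\cap\Sigma_{I_l}$ is a single component, since it has only one point at time $r$. For this $l$, every probability measure on $V_{u_{l-1}}$ is mapped to $\rho_{u_l}(\,\cdot\,|V_{u_l})$. This proves \eqref{product}.

Every interval $[s,t]$ can be divided into finitely many simple intervals whose endpoints are dyadic subdivision points of $[s,t]$. To see this, let $c$ be the supremum of the dyadic points up to which such a division exists, and append one short interval containing $c$. This shows that $c=t$ and that $t$ is reached. Define $K_{s,t}$ as the product of the kernels $R$ along a division into simple intervals. By \eqref{product} the product does not change under refinement, so it does not depend on the division, and $K_{s,u}K_{u,t}=K_{s,t}$. It also equals the product along the $l$-th dyadic subdivision for all large $l$. Hence $K_{s,t}$ is a Borel function of $(m_u)_{s\le u\le t}$.

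In the situation of (b), the nonempty sets $\Sigma_{[s,t]}\cap([s,t]\times O_a)$ are open and closed and have one point at time $s$. So they are the components, $[s,t]$ is simple, and $K_{s,t}=R_{[s,t]}$. This gives (b).

Finally, $K_{s,t}(z,\cdot)$ is carried by the component of $(s,z)$ in $\Sigma_{[s,t]}$. By the construction with balls and the compactness of $[0,T]$, the diameters of these components tend to zero uniformly as $t-s\to0$. Thus the Markov chain with kernels $K_{s,t}$, started at $z^0$ and indexed by a countable dense set of times, is a.s.\ uniformly continuous. Let $\Pi$ be the law of its continuous extension. Adding finitely many times to the index set does not change $\Pi$, so $X$ has the kernels $K_{s,t}$ at all times. This gives (a) and (c).
\end{proof}

The next lemma makes no assumption on $Z_t$.

\begin{lem}\label{lift}
Let $\alpha>0$, and let $\mu$ solve $(\mathrm{MP})^\alpha_\nu$ with $\alpha\nu=\sum_{i=1}^n\delta_{x_i}$. Suppose that a.s.\ $\alpha\mu_t$ is a sum of $n$ Dirac masses for all $t$. Then \eqref{emp} holds, on an extension of the probability space, for a solution of the particle system with $X^i_0=x_i$.
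\end{lem}

\begin{proof}
Apply Lemma \ref{label} to $m=\alpha\mu(\omega)$ and $z^0=(x_1,\dots,x_n)$. We equip $\Omega\times C([0,T];E^n)$ with the measure $\PP(d\omega)\Pi_\omega(dX)$ and the filtration $\cF_t\otimes\sigma(X_u,u\le t)$, to be augmented at the end. Then \eqref{emp} holds. For a product $F=f_1\otimes\dots\otimes f_n$ of elements of $\cA$, let $G^{(n)}_tF$ be the sum over $i$ of $G_t$ applied in the $i$-th variable. It suffices to show that
\[
N_t=F(X_t)-\int_0^tG^{(n)}_uF(X_u)\,du
\]
is a local martingale for every such $F$. Indeed, the choices $F(z)=f(z_i)$ and $F(z)=f(z_i)g(z_j)$, including $i=j$, then yield the local martingales $N^i(f)$ and their brackets, because $G(fg)-fGg-gGf=\alpha\Gamma(f,g)$.

\emph{Step 1.} We show that
\[
J_t(F)=\langle\rho_t,F\rangle-\int_0^t\langle\rho_u,G^{(n)}_uF\rangle\,du
\]
is a continuous local martingale on $\Omega$. If $f\in\cA$ and $\inf f>0$, then $\langle\rho_t,f^{\otimes n}\rangle=\exp(\alpha\langle\mu_t,\log f\rangle)$. By It\^o's formula and \eqref{chain}, the drift of this process is
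\[
\langle\rho_t,f^{\otimes n}\rangle\,\Big\langle\mu_t,\alpha G_t\log f+\frac{\alpha^2}2\Gamma_t\log f\Big\rangle=\langle\rho_t,f^{\otimes n}\rangle\,\Big\langle\alpha\mu_t,\frac{G_tf}{f}\Big\rangle=\langle\rho_t,G^{(n)}_tf^{\otimes n}\rangle .
\]
Now take $f=1+\sum_i\lambda_if_i$ with $\lambda$ small. Then $J(f^{\otimes n})$ is a polynomial in $\lambda$, so its coefficients are local martingales. Since $\rho_t$ is symmetric, the coefficient of $\lambda_1\cdots\lambda_n$ is $n!\,J(F)$.

\emph{Step 2.} Let $T_k$ be the first time at which $\int_0^t\langle\rho_u,|G^{(n)}_uF|\rangle\,du$ reaches $k$, or $T$ if there is none. Then a.s.\ $T_k=T$ for large $k$, and $|N_{t\wedge T_k}|\le\|F\|_\infty+n!\,k$. Fix $k$, a time $s$ and a bounded $\sigma(X_u,u\le s)$-measurable function $\xi$. Writing $\Pi[\,\cdot\,]$ for integration against $\Pi_\omega$, put
\[
Y_t=\Pi[\xi N_{t\wedge T_k}],\qquad t\in[s,T].
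\]
This process on $\Omega$ is bounded and continuous, and it is adapted by (c). If every such $Y$ is a martingale, then $N_{\cdot\wedge T_k}$ is a martingale on the extension, and we are done.

Consider the stopping times $\tau$ with values in $[s,T]$ for which $Y_{\cdot\wedge\tau}$ is a martingale. This class contains $s$ and is closed under increasing limits. It therefore has a maximal element $\tau$, obtained as the limit of an increasing sequence in which each term maximises the expectation, up to an error tending to zero, among the elements dominating its predecessor. We must show that $\tau=T$ a.s.

\emph{Step 3.} Suppose that $\PP\{\tau<T\}>0$. The atoms of $\mu_\tau$ are separated by $\Phi=(\phi_1,\dots,\phi_l)$ for some $l$. By countability, we can fix $l$ and rational open balls $B_1,\dots,B_p\subset\RR^l$ with disjoint closures such that the event
\[
\Omega'=\Big\{\tau<T,\ \supp\mu_\tau\subset\bigcup_jU_j,\ \text{each $U_j$ contains exactly one atom of $\mu_\tau$}\Big\},\quad U_j=\Phi^{-1}(B_j),
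\]
has positive probability. On $\Omega'\in\cF_\tau$, let $\tau'$ be the first time after $\tau$ at which $\mu$ charges the complement of $\bigcup_jU_j$, or $T$ if there is none. Put $\tau'=\tau$ elsewhere. Then $\tau'$ is a stopping time, and $\tau'>\tau$ on $\Omega'$.

Choose smooth functions $\psi_j$ equal to $1$ on $B_j$ and to $0$ on the other balls. For $a\in\{1,\dots,p\}^n$ put $O_a=U_{a_1}\times\dots\times U_{a_n}$ and $\chi_a=\psi_{a_1}(\Phi)\otimes\dots\otimes\psi_{a_n}(\Phi)$. On the union of these boxes we have $\chi_a=\ind_{O_a}$ and, by \eqref{chain}, $G^{(n)}_u(F\chi_a)=\ind_{O_a}G^{(n)}_uF$. The Markov property of $\Pi_\omega$ at the time $\tau(\omega)$ and (b) now give, on $\Omega'$ and for $\tau\le t<\tau'$,
\[
\Pi[\xi(N_t-N_\tau)]=\sum_ac_a\big(J_t(F\chi_a)-J_\tau(F\chi_a)\big),\qquad c_a=\frac{\Pi[\xi\chi_a(X_\tau)]}{\rho_\tau(O_a)},
\]
where $0/0=0$. By continuity this also holds for $t=\tau'$. The coefficients $c_a\ind_{\Omega'}$ are bounded and $\cF_\tau$-measurable, and each $F\chi_a$ is a product of elements of $\cA$. By Step 1, $Y_{\cdot\wedge\tau'}-Y_{\cdot\wedge\tau}$ is a local martingale. It is bounded, so $Y_{\cdot\wedge\tau'}$ is a martingale. This contradicts the maximality of $\tau$.
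\end{proof}

It remains to carry Theorem \ref{diag} over to $E$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi_k=(\phi_1,\dots,\phi_k)$, and let $\eta_t=(\Phi_k)_\#\mu_t$ be the image measure on $\RR^k$. We test $(\mathrm{MP})^\alpha_\nu$ with $f(\Phi_k)$, $f\in C_c^\infty(\RR^k)$. By \eqref{chain}, $\eta$ satisfies the assumptions of Theorem \ref{diag} with
\[
Q^{ij}_t=(\Phi_k)_\#\big(\Gamma_t(\phi_i,\phi_j)\mu_t\big),\qquad\Lambda_t=\alpha Q_t,\qquad B^i_t=(\Phi_k)_\#\big(G_t\phi_i\,\mu_t\big),\qquad C_t=0 .
\]
Hence $(1-\alpha\eta_t(\{y\}))\,Q^{jj}_t(dy)=0$ for a.e.\ $(t,\omega)$, simultaneously for all $j\le k$. Thus, for $\mu_t$-a.e.\ $x$ with $\Gamma_t\phi_j(x)>0$,
\[
\alpha\mu_t\big(\{x':\Phi_k(x')=\Phi_k(x)\}\big)=1\qquad\text{for all }k\ge j .
\]
These sets decrease to $\{x\}$ as $k\to\infty$, which proves (i).

The test function $f=1$ gives $\mu_t(E)=\nu(E)>0$. Under the assumption of (ii), part (i) therefore implies that $\alpha>0$, that $n=\alpha\nu(E)$ is an integer, and that $\alpha\mu_t$ is a sum of $n$ Dirac masses for a.e.\ $(t,\omega)$. Such sums form a weakly closed set, by the tightness argument that opens the proof of Lemma \ref{label}. Since $\mu$ is continuous, a.s.\ the same holds for every $t$, including $t=0$. Lemma \ref{lift} completes the proof.
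\end{proof}

\bigskip
\begin{center}
3. C{\footnotesize ORRECTION TERMS AND INFINITE MASS}
\end{center}

Theorem \ref{diag} is local, so it needs neither finite mass nor boundary conditions. We use it to describe all drifts of order two that are compatible with the noise $\nabla\cdot(\sqrt\mu\,\dot W)$.

\begin{thm}\label{corr}
Let $\eta=\mu$ satisfy the assumptions of Theorem \ref{diag} with $Q_t=\Id\,\mu_t$. Then for a.e.\ $(t,\omega)$ the support of $\mu_t$ is locally finite in $U$, and there are $b_t(x)\in\RR^d$ and $c_t(x)\in\RR$ such that
\begin{equation}\label{class}
D_tf=\sum_{x\in\supp\mu_t}\Big(\frac12\Delta f(x)+b_t(x)\cdot\nabla f(x)+c_t(x)f(x)\Big).
\end{equation}
Suppose in addition that, for a.e.\ $(t,\omega)$, $\Lambda_t-\alpha\,\Id\,\mu_t$ has no atoms for some representation \eqref{rep}. Then $\mu=0$ if $\alpha\le0$, and if $\alpha>0$ then a.s.\ $\alpha\mu_t$ is integer valued for all $t$.
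\end{thm}

\begin{proof}
By \eqref{identity}, $\Id\,\mu_t(dx)=\mu_t(\{x\})\Lambda_t(dx)$. So $\mu_t$ is purely atomic, and $\Lambda_t(\{x\})=\Id$ at each of its atoms. As $\Lambda_t$ is a Radon measure, the atoms are locally finite. Under the additional assumption every atom satisfies $\alpha\mu_t(\{x\})=1$. The last assertion follows by continuity, since integer valued measures form a vaguely closed set.

Next we show that $\supp D_t\subset\supp\mu_t$. For $g\in C_c^\infty(U)$, the semimartingale $Y=\langle\mu,g^2\rangle\ge0$ satisfies $d\langle Y\rangle_t\le CY_t\,dt$. Its local time at zero is therefore
\[
\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^t\ind_{\{0\le Y_s<\varepsilon\}}\,d\langle Y\rangle_s\le C\lim_{\varepsilon\to0}\int_0^t\ind_{\{0<Y_s<\varepsilon\}}\,ds=0 .
\]
Tanaka's formula for $Y=Y^+$ gives $\int_0^t\ind_{\{Y_s=0\}}\,dY_s=0$ for all $t$. Hence $D_t(g^2)=0$ for a.e.\ $(t,\omega)$ with $Y_t=0$. We apply this to a countable $C^2$-dense set of test functions in each rational ball with closure in $U$. By polarisation, $D_t$ vanishes on each such ball that misses $\supp\mu_t$.

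Near an atom $x$, the distribution $D_t$ is thus a combination of derivatives of $\delta_x$ of order at most two. With $\kappa$ as in the proof of Theorem \ref{diag},
\[
D_t\big(\varepsilon^2\kappa((\cdot-x)/\varepsilon)\big)\to\tfrac12A:\Lambda_t(\{x\})=\tfrac12\operatorname{tr}A .
\]
This identifies the part of order two and proves \eqref{class}.
\end{proof}

Subtracting $\frac\alpha2\Delta\mu_t$ from \eqref{class} gives \eqref{Xi}. The restriction on the order is essential. The Wasserstein diffusion of \cite{RS} has non-atomic states, and its drift is bounded in terms of $\|f\|_{C^3}$.

Theorem \ref{corr} also covers critical interactions for which the force need not be integrable. Let $k$ be an odd Borel kernel with $|k(z)|\le C/|z|$, such as the Dyson kernel or the planar Keller-Segel and Biot-Savart kernels. For measures of bounded mass, the usual symmetrised form of the drift is
\[
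D_tf=\frac\alpha2\langle\mu_t,\Delta f\rangle+\frac12\iint_{x\neq y}k(x-y)\cdot\big(\nabla f(x)-\nabla f(y)\big)\,\mu_t(dx)\mu_t(dy).
\]
It has the form \eqref{rep}, where $\Lambda_t-\alpha\,\Id\,\mu_t$ is the symmetric part of
\[
\iint_{x\ne y}\int_0^1k(x-y)\otimes(x-y)\,\delta_{y+\theta(x-y)}\,d\theta\,\mu_t(dx)\mu_t(dy).
\]
This measure has no atoms, so $\alpha\mu_t$ is integer valued in these models too.

Now let $\alpha>0$, and let $\mu$ be a Radon measure valued solution of \eqref{DK} on $U$, with deterministic $\mu_0$ and with $b$ locally integrable for $\mu_t(dx)\,dt$. Then $\alpha\mu_t$ is integer valued, and the atoms can be labelled locally. Indeed, let $V$ be open and relatively compact in $U$, let $\ind_V\le\chi\in C_c^\infty(U)$, and let $n>\alpha\langle\mu_0,\chi\rangle$ be an integer. Stop $\mu$, and switch off $L$ and $H$, when $\alpha\langle\mu_t,\chi\rangle$ reaches $n$. Lemma \ref{lift} applies on the one-point compactification $V\cup\{\partial\}$, with $\cA=\RR+C_c^\infty(V)$, to the measures $\mu_t|_V+(n/\alpha-\mu_t(V))\delta_\partial$. It represents $\mu|_V$ by particles that obey \eqref{SDE} while in $V$. We do not claim a global labelling, since particles could enter from infinity. For $b=0$ on $\RR^d$ this does not happen, and there is a complete answer, analogous to Widder's theorem on positive solutions of the heat equation.

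\begin{thm}\label{free}
Let $\alpha>0$, $b=0$ and $0<T\le\infty$, and let $\nu$ be a Radon measure on $\RR^d$. Equation \eqref{DK}, understood as a local martingale problem with test functions in $C_c^\infty(\RR^d)$, has a vaguely continuous Radon measure valued solution on $[0,T)$ with $\mu_0=\nu$ if and only if
\[
\nu=\frac1\alpha\sum_i\delta_{x_i}\qquad\text{and}\qquad\sum_ie^{-|x_i|^2/(2\alpha t)}<\infty\quad\text{for all }t\in(0,T).
\]
The solution is then unique in law and equals $\frac1\alpha\sum_i\delta_{x_i+\sqrt\alpha W^i_t}$, with independent Brownian motions $W^i$.
\end{thm}

\begin{proof}
Write $\gamma_r(x)=e^{-|x|^2/(2\alpha r)}$. Assume the condition, and let $t<t'<T$. The probability that $x_i+\sqrt\alpha W^i$ visits a given ball before time $t$ is at most $C\gamma_{t'}(x_i)$. By the Borel-Cantelli lemma, only finitely many particles do so. The martingale problem therefore passes to the limit from finite sums.

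Conversely, let $\mu$ be a solution. By Theorem \ref{corr}, $\alpha\nu$ is integer valued. We establish the Laplace duality of \cite{KLR1} without any growth assumption. Fix $t<T$ and $0\le f\in C_c^\infty(\RR^d)$, $f\neq0$. Let $h_s=P_{t-s}(1-e^{-f/\alpha})$ for $s\le t$, where $(P_r)$ is the semigroup of $\frac\alpha2\Delta$. For $0\le w\le h$ put $Y^w_s=\exp(\alpha\langle\mu_s,\log(1-w_s)\rangle)$. If $w$ is smooth with compact support in $[0,t]\times\RR^d$, It\^o's formula shows that
\begin{equation}\label{ito}
Y^w_s+\alpha\int_0^sY^w_r\,\Big\langle\mu_r,\frac{(\partial_r+\frac\alpha2\Delta)w_r}{1-w_r}\Big\rangle\,dr
\end{equation}
is a local martingale. (Time dependent test functions are admissible, by approximation with finite sums of products.)

First take $w=\theta_\varepsilon(h)$, where $\theta_\varepsilon\ge0$ is smooth and convex, vanishes on $[0,\varepsilon]$, and increases to the identity as $\varepsilon\downarrow0$. Then $(\partial_r+\frac\alpha2\Delta)w=\frac\alpha2\theta_\varepsilon''(h)|\nabla h|^2\ge0$. So $Y^w$ is a bounded supermartingale, with $Y^w_t\ge Y^h_t=e^{-\langle\mu_t,f\rangle}$. Stopping when it first falls to $\delta$ gives
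\[
\EE\Big[e^{-\langle\mu_t,f\rangle};\ \inf_{s\le t}Y^w_s<\delta\Big]\le\delta .
\]
We let $\varepsilon\downarrow0$ and then $\delta\downarrow0$. Since $e^{-\langle\mu_t,f\rangle}>0$, we get $\inf_sY^h_s>0$, and so $\sup_{s\le t}\langle\mu_s,h_s\rangle<\infty$ a.s. If $t_1<t_2<t$, then $h_s\ge c\gamma_{t_2-s}$ for $s\le t_1$, with some $c>0$. As $t$ was arbitrary,
\begin{equation}\label{gauss}
\sup_{s\le t_1}\langle\mu_s,\gamma_{t_2-s}\rangle<\infty\quad\text{a.s.}\qquad\text{whenever }t_1<t_2<T .
\end{equation}
The case $s=0$ is the asserted condition on $\nu$.

Now choose $t_2\in(t,T)$. Since $f$ has compact support and $(t-s)/(t_2-s)\le t/t_2<1$, Gaussian tail bounds give $h_s+|\nabla h_s|\le Ce^{-c|x|^2}\gamma_{t_2-s}$ for $s\le t$. Take $w=\chi(\cdot/R)h$, where $\chi\in C_c^\infty(\RR^d;[0,1])$ equals $1$ on the unit ball. By \eqref{gauss} with $t_1=t$, as $R\to\infty$ the integral in \eqref{ito} tends to zero and $Y^w$ tends to $Y^h$, a.s.\ uniformly on $[0,t]$. Thus $Y^h$ is a bounded martingale, that is,
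\[
\EE\big[e^{-\langle\mu_t,f\rangle}\,\big|\,\cF_s\big]=\exp\big(\alpha\langle\mu_s,\log P_{t-s}e^{-f/\alpha}\rangle\big),\qquad s\le t .
\]
This determines the conditional law of $\mu_t$ given $\cF_s$, and hence the law of $\mu$.
\end{proof}

\end{document}
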